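\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bog}{\mathrm{Bog}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\gs}{\Psi_{\mathrm{gs}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{Dynamics of a tracer particle in a Bose gas of arbitrary volume:\\ optimal rates and the thermodynamic limit}
\author{Claude}
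\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a tracer particle coupled to $N$ bosons of density $\rho$ on a torus of side $L$, in the mean-field scaling. For a condensate with finitely many excitations, we prove that the Bogoliubov-Fr\"ohlich Hamiltonian describes the dynamics in norm, in the interaction picture of the gas, with an optimal error of order $\rho^{-1/2}$ that is uniform in $L$. For a gas in its exact ground state, we derive the translation-invariant Bogoliubov-Fr\"ohlich dynamics as $L,\rho\to\infty$, with no relation between the two parameters. On the unit torus, under the hypotheses of Lampart and Pickl, we improve their rate $N^{-1/4}$ to $N^{-1/3}$ and show that this is sharp.
\end{abstract}

\section{Introduction}

An impurity moving through a Bose gas emits and absorbs sound waves, which in turn alter its motion. The standard model for this process is the Bogoliubov-Fr\"ohlich Hamiltonian, in which the impurity, or tracer, is coupled linearly to a free field. Since the tracer feels only the gas around it, the accuracy of this model should depend on the density of the gas but not on the size of the container. The existing derivations, however, require a fixed volume \cite{LP,LT,MS} or a volume much smaller than the cube root of the density \cite{LPS}.

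In this article we remove the restriction on the volume. In particular, the thermodynamic limit may be taken before the density becomes large. We also determine the exact rate of convergence in the theorem of Lampart and Pickl \cite{LP}.

The particles move on $\Lambda=\R^d/L\Z^d$, where $d,L\in\mathbb N$, and the density of the $N$ bosons is $\rho=N/L^d$. For a function $g$ on $\Lambda$ we set $g^\circ=g-L^{-d}\int g$ and $g_x(y)=g(x-y)$. On $\cH_N=L^2(\Lambda)\otimes L^2(\Lambda)^{\otimes_sN}$ we consider
\begin{equation}
H_N=-\frac1{2m}\Delta_x+H_B+\sigma(W_x),
\end{equation}
where $x$ is the position of the tracer and
\begin{equation}
H_B=-\sum_{j=1}^N\Delta_{y_j}+\frac1\rho\sum_{j\ne k}V^\circ(y_j-y_k),\qquad
\sigma(g)=\frac1{\sqrt\rho}\sum_{j=1}^Ng^\circ(y_j).
\end{equation}
The potentials are always real, and $V$ is even. Subtracting their means only shifts the energy by a constant. For $L=1$ this is the Hamiltonian of \cite{LP}.

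To compare different volumes, we regard decaying functions on $\R^d$, such as those in the Schwartz space $\cS$, as functions on $\Lambda$ by periodization. This preserves $\hat g(p)=\int e^{-ipy}g(y)dy$. Functions of $p$ act as Fourier multipliers, and sums over $p$ run over $\frac{2\pi}L\Z^d\setminus\{0\}$.

\subsection{Mean-field limits at fixed and large volume}

Without a tracer and at fixed volume, norm approximations by Bogoliubov's theory are well understood, including the rate $N^{-1/2}$; see \cite{LNS,MPP}. Benedikter, Boccato and Morellini \cite{BBM} recently obtained the error $|t|N^{-1/2}$ on the unit torus, for a stable condensate and a sufficiently smooth potential. With a tracer, My\'sliwy and Seiringer \cite{MS} derived the Bogoliubov-Fr\"ohlich spectrum, and Lampart and Pickl \cite{LP} derived the dynamics with an error $e^{C|t|}N^{-1/4}$. Lampart and Triay \cite{LT} treated the Gross-Pitaevskii regime, also on the unit torus.

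Gases whose volume grows with the density were studied in \cite{DFPP,DN,PPS}. The work closest to ours is that of Lampart, Pickl and Spruck \cite{LPS}. They derive the translation-invariant Bogoliubov-Fr\"ohlich dynamics for $V,W\in\cS$ with $\hat V\ge0$ and $\hat V(0)>0$, when the volume is $\rho^\alpha$ with $\alpha<1/3$. Their gas is a cloud in $\R^3$ with a non-constant condensate, a geometry that we do not treat. Without a restriction on the volume, there are results on the ground state energy \cite{GS}, on the Hartree approximation \cite{F,FK}, and on its fermionic counterpart \cite{FPS}. These do not resolve the dynamics of the fluctuations to which the tracer is coupled.

\subsubsection{Heuristics of the volume-independent estimate}

The cubic terms dropped in Bogoliubov's theory have norm of order $(L^d/\rho)^{1/2}$. For $L^d\gg\rho$ one therefore cannot expect this theory to approximate the wave function of the whole gas. Most of the error arises far from the tracer, however, and is also present without it. We cancel this part by considering $e^{itH_B}e^{-itH_N}$.

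We never estimate the true solution in the presence of the tracer. We only estimate the gas without it, where translation invariance turns extensive bounds into local ones. A modulated energy, which refines the energy estimates of \cite{LNS}, shows that this gas is locally within $\rho^{-1/2}$ of the evolved Bogoliubov vacuum. On top of its exact wave function we build approximate coherent states. A superposition of these solves the full Schr\"odinger equation up to an error that does not depend on $L$.

\subsubsection{Heuristics for the ground state}

For the ground state we work with the density fluctuations $\sigma(g)$ and make no use of condensation. Bogoliubov and Zubarev \cite{BZ} predicted that the ground state is close to a Gaussian function of these variables. We prove a version of this for its logarithmic gradient by completing a square in the energy. This determines how $H_B$ acts on local perturbations of the ground state, which is enough to identify the dynamics.

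\subsection{The condensate-excitation representation}

Let $P$ be the projection onto $\varphi_0=L^{-d/2}$ and $Q=1-P$. Let $\cF_+\subset\cF$ be the Fock spaces over $QL^2(\Lambda)\subset L^2(\Lambda)$, with vacuum $\Omega$, number operator $\cN$ and kinetic energy $\cT=d\Gamma(-\Delta)$. Set $\cH_+=L^2(\Lambda)\otimes\cF_+$ and $\Pi=1(\cN\le N)$. The unitary map $U_N:\cH_N\to\Pi\cH_+$ of \cite{LNSS} removes the factors $\varphi_0$ from a wave function. For $f,g\perp\varphi_0$ it turns $a^*(\varphi_0)a(f)$ into $\sqrt{N-\cN}a(f)$ and preserves $a^*(f)a(g)$. We identify $\cH_N$ with $\Pi\cH_+$ by this map, and extend $H_N$ and $H_B$ by zero.

With $\theta=(1-\cN/N)_+^{1/2}$, define (cf.\ \cite{BS})
\[
B(f)=\theta a(f^\circ),\qquad \phi(g)=B^*(g)+B(\bar g),\qquad \nu(g)=d\Gamma(Qg^\circ Q).
\]
On $\Pi\cF_+$ we then have $\sigma(g)=\phi(g)+\rho^{-1/2}\nu(g)$ and
\begin{equation}\label{eq:ccr}
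\begin{gathered}
{}[B(f),B(g)]=0,\qquad [B(f),\nu(g)]=B(\bar g^\circ f^\circ),\qquad
[B(f),B^*(g)]=\la f^\circ,g^\circ\ra+\rho^{-1}Y(f,g),\\
Y(f,g)=-L^{-d}\big(\la f^\circ,g^\circ\ra\cN+a^*(g^\circ)a(f^\circ)\big).
\end{gathered}
\end{equation}
We write $a_p,B_p$ for the operators of the mode $L^{-d/2}e^{ipy}$. The Bogoliubov and Bogoliubov-Fr\"ohlich Hamiltonians are
\begin{align*}
H^\Bog&=\cT+\sum_p\hat V(p)\big(2a_p^*a_p+a_p^*a_{-p}^*+a_pa_{-p}\big),\\
H^\BF&=-\frac1{2m}\Delta_x+H^\Bog+a^*(W_x^\circ)+a(W_x^\circ).
\end{align*}
Let $H_0=-\frac1{2m}\Delta_x+\cT$. For $V,W\in L^2(\Lambda)$, the difference $H^\BF-H_0$ is $\cN$-bounded and $H^\BF$ is essentially self-adjoint on $D(H_0)$. This is \cite[Prop.~A.3]{LP}, which extends to any fixed $L$ by scaling.

Put $\omega^2=p^4+4p^2\hat V(p)$. Then $e^{-itH^\Bog}a_pe^{itH^\Bog}=u_ta_p+v_ta_{-p}^*$, where
\begin{equation}\label{eq:uv}
u_t=\cos\omega t+i(p^2+2\hat V)\frac{\sin\omega t}\omega,\qquad
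v_t=2i\hat V\,\frac{\sin\omega t}\omega,\qquad |u_t|^2-|v_t|^2=1.
\end{equation}
We set $\tau_t=u_t-v_t$. The functions $\cos\omega t$ and $\omega^{-1}\sin\omega t$ are entire in $\omega^2$. For $V\in\cS$ it follows that $v_t\in\cS$, and that $u_t,\tau_t$ are bounded and act continuously on $\cS$, locally uniformly in $t$.

\section{Main Results}

Following Ruelle \cite{R}, we call $V$ \emph{superstable} if there are $A,A'>0$ such that
\begin{equation}\label{eq:ss}
\sum_{j\ne k}V(y_j-y_k)\ge\sum_r(An_r^2-A'n_r)
\end{equation}
for all finite configurations in $\R^d$. Here $n_r$ is the number of points in the cell $r+[0,1)^d$, $r\in\Z^d$. For $V\in\cS$ this holds if $V\ge0$ and $V(0)>0$, and also if $\hat V\ge0$ and $\hat V(0)>0$. Repeating a configuration periodically shows that \eqref{eq:ss} then holds on $\Lambda$, with constants independent of $L$.

\begin{theorem}\label{thm:unif}
Let $V,W\in\cS$ with $V$ superstable. Let $T>0$ and $\Phi=\psi\otimes a^*(h_1^\circ)\cdots a^*(h_k^\circ)\Omega$, with $k\ge0$ and $\psi,h_1,\dots,h_k\in\cS$. There is a constant $K$ such that, for all $N$ and $L$,
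\[
\sup_{|t|\le T}\big\|e^{itH_B}e^{-itH_N}\Pi\Phi-e^{itH^\Bog}e^{-itH^\BF}\Phi\big\|\le K\rho^{-1/2}.
\]
The rate cannot be improved, already for $L=1$ and any $W$ that is not constant on $\Lambda$.
\end{theorem}

The operators $H_B$ and $H^\Bog$ do not act on the tracer. Its reduced density matrices in the states $e^{-itH_N}\Pi\Phi$ and $e^{-itH^\BF}\Phi$ thus differ by $O(\rho^{-1/2})$ in trace norm, uniformly in $L$.

To take $L\to\infty$, identify $\Lambda$ with $[-L/2,L/2)^d$. Then $\cH_+$ is a subspace of $\cH_\infty=L^2(\R^d)\otimes\Gamma(L^2(\R^d))$. Let $\mathcal U(t)$ be the propagator on $\cH_\infty$ of $-\frac1{2m}\Delta_x+a^*(\tau_tW_x)+a(\tau_tW_x)$, defined by its Dyson series.

\begin{corollary}\label{cor}
Let $V,W$ be as in Theorem~\ref{thm:unif}. Along any sequence with $L\to\infty$ and $\rho\to\infty$, if $\Psi_N\in\cH_N$ converges to $\Phi$ in $\cH_\infty$, then $e^{itH_B}e^{-itH_N}\Psi_N\to\mathcal U(t)\Phi$, locally uniformly in $t$.
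\end{corollary}

We next consider the positive normalized ground state $\gs$ of $H_B$, with energy $E_N$. Assume $\hat V\ge0$ and $\hat V(0)>0$, and set $\kappa=|p|\omega^{-1/2}$. The translation-invariant Bogoliubov-Fr\"ohlich Hamiltonian on $\cH_\infty$ is
\[
H_\infty=-\frac1{2m}\Delta_x+d\Gamma(\omega)+\xi(W_x),\qquad \xi(g)=a^*(\kappa g)+a(\kappa g).
\]
It is self-adjoint by the Kato-Rellich theorem, because $\kappa$ and $\kappa\omega^{-1/2}$ are bounded. Let $\cG$ be the space of real functions $g$ with $\hat g\in C_c^\infty(\R^d\setminus\{0\})$. For $\Psi_N\in\cH_N$ and $\Phi\in\cH_\infty$ we write $\Psi_N\rightsquigarrow\Phi$ if $\|\Psi_N\|\to\|\Phi\|$ and
\[
\la\psi\otimes e^{i\sigma(g)}\gs,\Psi_N\ra\to\la\psi\otimes e^{i\xi(g)}\Omega,\Phi\ra
\qquad\text{for all }\psi\in C_c^\infty(\R^d),\ g\in\cG.
\]

\begin{theorem}\label{thm:gs}
Let $V,W\in\cS$ with $\hat V\ge0$ and $\hat V(0)>0$. Along any sequence with $L\to\infty$ and $\rho\to\infty$, if $\Psi_N\rightsquigarrow\Phi$, then
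\[
e^{-it(H_N-E_N)}\Psi_N\rightsquigarrow e^{-itH_\infty}\Phi\qquad\text{for all }t\in\R.
\]
The reduced density matrices of the tracer converge in trace norm, locally uniformly in $t$. This applies to $\Psi_N=1_\Lambda\psi\otimes e^{i\sigma(g)}\gs$ and $\Phi=\psi\otimes e^{i\xi(g)}\Omega$, for any $\psi\in L^2(\R^d)$ and $g\in\cG$.
\end{theorem}

The case $g=0$ describes a tracer placed in the exact ground state of the gas. We do not obtain a rate in Theorem~\ref{thm:gs}. Our last result allows singular potentials, at fixed volume. Its hypotheses are those of \cite[Thm.~2.1]{LP}.

\begin{theorem}\label{thm:unit}
Let $L=1$, and let $V,W\in L^2(\Lambda)$ have mean zero and be infinitesimally $\Delta$-bounded. Set $\delta_N(t)=e^{-itH_N}\Pi-e^{-itH^\BF}$ and $\|\Phi\|_{(s)}=\|(\cN+1)^s(H_0+1)\Phi\|$. There is a constant $C$, independent of $N$, $t$ and $\Phi$, such that the following hold.
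\begin{enumerate}
\item[(a)] $\|\delta_N(t)\Phi\|\le Ce^{C|t|}N^{-1/3}\|\Phi\|_{(0)}$ and $\|\delta_N(t)\Phi\|\le Ce^{C|t|}N^{-1/2}\|\Phi\|_{(1/2)}$.
\item[(b)] If $p^2+4\hat V(p)>0$ for all $p\in2\pi\Z^d\setminus\{0\}$, then
\[
\|\delta_N(t)\Phi\|\le C\min\Big\{\Big(\frac{1+t^2}N\Big)^{1/3}\|\Phi\|_{(0)},\ \Big(\frac{1+t^2}N\Big)^{1/2}\big\|(|H^\BF|+1)^{3/2}\Phi\big\|\Big\}.
\]
\item[(c)] If $V\ne0$ and $t\ne0$ is small, neither rate in (a) can be improved, even if the constant is allowed to depend on $\Phi$.
\end{enumerate}
\end{theorem}

\section{Proof of convergence}

Until Section~\ref{sec:unit} we assume that $V,W\in\cS$, that $V$ is superstable, and that $|t|\le T$. We may take $\rho\ge3$. Constants $C$ never depend on $N$ or $L$, and $X^\#$ stands for $X$ or $X^*$.

Let $1_r$ be the indicator function of the cell $r\in\Z^d/L\Z^d$, and let $\la r\ra=(1+\operatorname{dist}(r,0)^2)^{1/2}$. For one-boson functions, $\la f,g\ra$ and $\|f\|$ refer to $f^\circ,g^\circ$ in $L^2(\Lambda)$. We also use
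\[
|f|_r=\|1_rf\|_\infty,\qquad |f|_*=\sum_r|f|_r,\qquad
\|f\|_J=\max_{|\gamma|\le J}\sup_{\R^d}\la y\ra^J|\partial^\gamma f|,
\]
where $J$ is large and may be increased finitely many times. On $\cF$ let $n_r=d\Gamma(1_r)$ and $\ell_r=(n_r+1)^{1/2}$. We measure the local number of excitations by
\[
\|\Psi\|_\loc=\max_r\|\ell_r^2\Psi\|,\qquad
\|\Psi\|_\sharp=\|\Psi\|_\loc+\rho^{-1/2}\max_{r,r'}\la r\ra^{-d}\|\ell_r\ell_{r'}^2\Psi\|.
\]
For $\Psi\in\Pi\cF_+$, the correction in \eqref{eq:ccr} satisfies
\begin{equation}\label{eq:Y}
\|Y^\#(f,g)\Psi\|\le2\|f\|\|g\|\min\{\|\Psi\|_\loc,\rho\|\Psi\|\}.
\end{equation}

Write $V=\alpha*\beta$ with $\hat\alpha=(1+p^2)^{-d}$. Both factors are real, even, bounded and rapidly decreasing, and
\begin{equation}\label{eq:HB}
H_B=\cT+\int_\Lambda\sigma(\alpha_y)\sigma(\beta_y)\,dy-\sum_p\hat V(p).
\end{equation}
By \eqref{eq:ccr},
\begin{equation}\label{eq:heis}
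[B(f),H_B]=B(-\Delta f)+2\phi(V*\bar f)+R(f),\qquad R=\rho^{-1/2}R_2+\rho^{-1}R_3,
\end{equation}
where
\begin{align*}
R_2(f)&=2\nu(V*\bar f)+\int_\Lambda\big(B(f^\circ\alpha_y^\circ)\phi(\beta_y)+\mathrm{rev.}\big)dy,\\
R_3(f)&=\int_\Lambda\big(B(f^\circ\alpha_y^\circ)\nu(\beta_y)+Y(f,\alpha_y)\sigma(\beta_y)+\mathrm{rev.}\big)dy.
\end{align*}
Here ``rev.'' denotes the same products in reverse order, with $\alpha$ and $\beta$ exchanged. Without $R$, equation \eqref{eq:heis} is the linear equation solved by \eqref{eq:uv}. Hence the operators
\[
c_{t,p}=u_tB_p+v_tB_{-p}^*,\qquad c_t(f)=B(\bar u_tf)+B^*(v_t\bar f)
\]
satisfy
\begin{equation}\label{eq:c}
\partial_tc_t(f)+i[H_B,c_t(f)]=-iR(\bar u_tf)+iR^*(v_t\bar f),\qquad
\phi(g)=c_t^*(\tau_tg)+c_t(\tau_t\bar g).
\end{equation}
The following bounds are proved in the appendix.

\begin{lemma}\label{lem:local}
For $\Psi\in\Pi\cF_+$ we have
\begin{gather*}
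\|B^\#(f)\Psi\|\le C|f|_*\max_r\|\ell_r\Psi\|,\qquad \|\nu(f)\Psi\|\le C|f|_*\|\Psi\|_\loc,\\
\|B^\#(f)B^\#(g)\Psi\|\le C|f|_*|g|_*\|\Psi\|_\loc,\qquad
|\la\Psi,B^\#(g)R_3^\#(f)\Psi\ra|\le C|f|_*|g|_*\|\Psi\|_\loc^2,\\
\|R^\#(f)\Psi\|\le C\rho^{-1/2}\|f\|_J\|\Psi\|_\sharp.
\end{gather*}
\end{lemma}

The key estimate controls the excitations of the gas without the tracer.

\begin{lemma}\label{lem:apriori}
The state $\Omega_t=e^{-itH_B}\Omega$ satisfies
\[
\|\Omega_t\|_\loc\le C,\qquad\la\Omega_t,\cT\Omega_t\ra\le CL^d,\qquad\|c_t(f)\Omega_t\|\le C\rho^{-1/2}|f|_*.
\]
\end{lemma}

\begin{proof}
The function $\Omega_t$ is smooth and translation invariant. We write $\la X\ra$ for expectations in this state. For $\lambda=1$, or $\lambda=p^2+\mu$ with $\mu>0$, set
\begin{equation}\label{eq:M}
\cM_t(\lambda)=\sum_p\lambda\,c_{t,p}^*c_{t,p}+\frac{\cN-1}Nd\Gamma(\lambda)
=d\Gamma(\lambda)+\sum_p\lambda\,(c_{t,p}^*c_{t,p}-B_p^*B_p).
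\end{equation}
Both terms in the middle expression are nonnegative. The last sum is a quadratic expression in the $B_p^\#$ with Schwartz coefficients. Let
\[
\eta^2=L^{-d}\la\cM_t(1)\ra,\qquad M=\|\Omega_t\|_\loc\ge1.
\]
Translation invariance gives $M^2=\la(n_r+1)^2\ra$ for every $r$, as well as
\begin{equation}\label{eq:ti}
\la B(f)\ra=0,\qquad\|c_t(f)\Omega_t\|\le\|\hat f\|_\infty\,\eta.
\end{equation}

\emph{Cubic terms.} Since $B_p=\bar u_tc_{t,p}-v_tc_{t,-p}^*$, we can write $B^\#(g)=c_t(g')+c_t^*(g'')$. The $L^2$-norms of $g',g''$ and the suprema of their Fourier transforms are at most $C|g|_*$. By \eqref{eq:ti},
\[
|\la B^\#(g)X\ra|\le C|g|_*\eta\,(\|X\Omega_t\|+\|X^*\Omega_t\|)+|\la[c_t(g'),X]\ra|.
\]
For $X=\nu(f)$ the last term vanishes, by \eqref{eq:ccr} and \eqref{eq:ti}. For $X=B^\#(f)B^\#(f')$ only the corrections $Y$ contribute to it, so it is at most $C\rho^{-1}|g|_*|f|_*|f'|_*M^2$. We have $\int|f^\circ\alpha_y^\circ|_*dy\le C|f|_*$, and likewise for $\beta$. Lemma~\ref{lem:local} therefore gives
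\begin{equation}\label{eq:cubic}
\begin{aligned}
|\la B^\#(g)\nu(f)\ra|&\le C|f|_*|g|_*\,\eta M,\\
|\la B^\#(g)R^\#(f)\ra|&\le C|f|_*|g|_*\,(\eta^2+\rho^{-1}M^2).
\end{aligned}
\end{equation}
By complex conjugation, these bounds also hold with the factors in reverse order.

\emph{The modulated energy.} Expanding \eqref{eq:HB} gives $H_B=\cT+H^{(2)}+\rho^{-1/2}H^{(3)}+\rho^{-1}H^{(4)}$, with
\begin{gather*}
H^{(2)}=\int\phi(\alpha_y)\phi(\beta_y)dy-\sum_p\hat V(p),\\
H^{(3)}=\int\big(\phi(\alpha_y)\nu(\beta_y)+\mathrm{rev.}\big)dy,\qquad
H^{(4)}=\int\nu(\alpha_y)\nu(\beta_y)dy.
\end{gather*}
We define
\[
F(t)=L^{-d}\big\la\cM_t(p^2+\mu)+\rho^{-1/2}H^{(3)}+\rho^{-1}H^{(4)}\big\ra,
\]
so that $F(0)=0$. As a form on $\cF_+$, the operator $H^{(4)}$ is $\sum_{j\ne k}V^\circ(y_j-y_k)$ plus the second quantization of an operator of norm at most $\|\alpha\|\|\beta\|$. By \eqref{eq:ss} and $V^\circ=V-L^{-d}\hat V(0)$,
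\[
H^{(4)}\ge A\sum_rn_r^2-C\cN-CL^{-d}\cN(\cN-1).
\]
Moreover, $L^{-d}\cN(\cN-1)\le\rho\cM_t(1)$ by \eqref{eq:M}. Together with \eqref{eq:cubic} this yields
\[
F\ge(\mu-C)\eta^2-C\rho^{-1/2}\eta M+\rho^{-1}\big(\tfrac A2M^2-C\big),
\]
where $C$ is independent of $\mu$. We fix $\mu$ so large that
\begin{equation}\label{eq:coerc}
\eta^2+\rho^{-1}M^2\le C(F+C\rho^{-1}).
\end{equation}

\emph{The time derivative.} We have $L^dF=\la H_B+X_t\ra$ with $X_t=\cM_t(p^2+\mu)-\cT-H^{(2)}$. Thus $L^d\dot F=\la\dot X_t+i[H_B,X_t]\ra$. Up to a constant, $X_t$ is $\mu\cN$ plus a quadratic expression in the $B_p^\#$ with Schwartz coefficients. We expand the commutator using \eqref{eq:heis} and $[B_p,\cN]=B_p$. This produces three kinds of terms.

The terms containing $R$ have the form $\int B^\#(g_y)R^\#(\alpha_y)dy$ or its adjoint, with $g$ in a bounded subset of $\cS$. The term $i\mu\rho^{-1/2}[H^{(3)},\cN]$ is an integral of products of one $B^\#$ and one $\nu$. By \eqref{eq:cubic}, both kinds contribute at most $CL^d(\eta^2+\rho^{-1}M^2)$.

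The remaining terms form a translation-invariant quadratic expression with Schwartz coefficients. It vanishes when each $B_p$ is replaced by $a_p$, because this replacement turns $H^\Bog+X_t$ into $e^{-itH^\Bog}d\Gamma(p^2+\mu)e^{itH^\Bog}$. It therefore equals $\sum_pb_t(p)([B_p,B_p^*]-1)$, with $b_t$ bounded in $\cS$. By \eqref{eq:Y} it contributes at most $CL^d\rho^{-1}M$.

Thus $|\dot F|\le C(\eta^2+\rho^{-1}M^2)$. Gr\"onwall's lemma and \eqref{eq:coerc} give $\eta^2\le C/\rho$ and $M\le C$. The bound on $c_t(f)$ now follows from \eqref{eq:ti}, and the bound on $\cT$ from $\la H_B\ra=0$ and \eqref{eq:HB}.
\end{proof}

The norm $\|\cdot\|_\sharp$ involves third moments of $n_r$, which the energy does not control. We obtain them by cutting off the density. Let $w$ be the convolution of $\la y\ra^{-d-1}$ with a nonnegative Schwartz function, normalized by $\int w=1$. If $\hat V(0)>0$, we choose this function so that $\hat w$ is supported in a closed ball on which $\hat V>0$. Then $w$ is comparable to $\la y\ra^{-d-1}$ and $|\nabla w|+|\Delta w|\le Cw$. Set
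\[
Z=\rho^{-1}\sum_jw(y_j)=1+\rho^{-1/2}\sigma(w).
\]
Let $\chi=\chi(Z)\in[0,1]$ be a smooth cutoff, equal to $1$ for $Z\le2$ and to $0$ for $Z\ge3$.

\begin{lemma}\label{lem:cut}
The vector $\widetilde\Omega_t=\chi\Omega_t$ satisfies $\|\widetilde\Omega_t\|_\sharp\le C$, $\|\widetilde\Omega_t-\Omega_t\|\le C\rho^{-1}$, and
\[
\|(i\partial_t-H_B)\widetilde\Omega_t\|\le C\rho^{-1/2},\qquad\|c_t(f)\widetilde\Omega_t\|\le C\rho^{-1/2}\|f\|_J.
\]
\end{lemma}

\begin{proof}
Only the kinetic energy fails to commute with $\chi$. The derivatives of $\chi$ are supported in $2\le Z\le3$. By the Cauchy-Schwarz inequality we have, pointwise,
\begin{equation}\label{eq:cut}
|[H_B,\chi]\Psi|\le C\rho^{-1/2}\Big(\sum_jw(y_j)|\nabla_j\Psi|^2\Big)^{1/2}+C\rho^{-1/2}|\sigma(w)\Psi|.
\end{equation}
For translation-invariant $\Psi$, the integral of the sum over $j$ equals $L^{-d}\la\Psi,\cT\Psi\ra$. With Lemma~\ref{lem:apriori} this proves the third bound.

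Let $Q_j^r$ denote $1_rQ$ acting on $y_j$. The expectation of the normal ordered product of $n_{r_1},\dots,n_{r_k}$ is $\frac{N!}{(N-k)!}\|Q_1^{r_1}\cdots Q_k^{r_k}\Psi\|^2$. For $k\le3$ we thus have, up to universal constants,
\begin{equation}\label{eq:first}
\|\ell_{r_1}\cdots\ell_{r_k}\Psi\|\asymp\sum_{I\subset\{1,\dots,k\}}N^{|I|/2}\Big\|\prod_{j\in I}Q_j^{r_j}\Psi\Big\|.
\end{equation}
Let $k\le2$. Taking finite differences in $w(y_1),\dots,w(y_k)$, write $\chi=\sum_{I\subset\{1,\dots,k\}}\chi_I$. Here $|\chi_I|\le C\prod_{j\in I}\rho^{-1}w(y_j)$, and $\chi_I$ does not depend on the $y_j$ with $j\le k$, $j\notin I$. Consequently,
\[
\|Q_1^r\cdots Q_k^r\chi_I\Omega_t\|\le C\Big\|\prod_{j\in I}\rho^{-1}w(y_j)\prod_{j\le k,\,j\notin I}Q_j^r\,\Omega_t\Big\|.
\]
Insert $w=wP+\sum_{r'}w1_{r'}Q$, and use $\|wP\|\le C(\rho/N)^{1/2}$ and $|w|_*\le C$. By \eqref{eq:first}, the right side is at most $CN^{-k/2}\|\Omega_t\|_\loc$. Hence $\|\widetilde\Omega_t\|_\loc\le C$.

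The function $\Psi'=Q_1^{r'}Q_2^{r'}\widetilde\Omega_t$ is symmetric in $y_3,\dots,y_N$. On its support $\sum_{j\ge3}w(y_j)\le3\rho$, so that $\sum_{j\ge3}1_r(y_j)\le C\rho\la r\ra^{d+1}$. Since $\|1_rP\|^2=\rho/N$, we get $N\|Q_3^r\Psi'\|^2\le C\rho\la r\ra^{d+1}\|\Psi'\|^2$. By \eqref{eq:first}, this proves $\|\widetilde\Omega_t\|_\sharp\le C$.

Finally, $\Psi=\Omega_t-\widetilde\Omega_t$ is supported in $Z\ge2$ and has $\|\Psi\|_\loc\le C$. Using Lemma~\ref{lem:local} and $\|\ell_r\Psi\|^2\le\|\Psi\|\|\Psi\|_\loc$, we find
\[
\|\Psi\|\le\rho^{-1/2}\|\sigma(w)\Psi\|\le C\rho^{-1/2}\|\Psi\|^{1/2}+C\rho^{-1}.
\]
Thus $\|\Psi\|\le C\rho^{-1}$ and $\|\ell_r\Psi\|\le C\rho^{-1/2}$. The last claim follows from Lemmas~\ref{lem:local} and~\ref{lem:apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unif} and Corollary \ref{cor}}

For $f\in\cS$ let $e(f)=e^{a^*(f^\circ)}\Omega$. Its counterpart over the interacting gas is
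\[
\Theta_t(f)=e^{\|f\|^2/2}e^{G_t(f)}\widetilde\Omega_t,\qquad G_t(f)=c_t^*(f)-c_t(f).
\]
For vectors depending on $f,g\in\cS$, we write $\Psi\simeq\Psi'$ if
\[
\|\Psi-\Psi'\|\le C\rho^{-1/2}(1+\|f\|_J+\|g\|_J)e^{C(\|f\|^2+\|g\|^2)}.
\]
The symbol $\oint$ denotes the average over $\zeta$ in the unit circle.

\begin{lemma}\label{lem:coh}
We have $(i\partial_t-H_B)\Theta_t(f)\simeq0$, $\Theta_t(f)\simeq e^{-itH_B}e(f)$, and
\begin{equation}\label{eq:jump}
\sigma(g)\Theta_t(f)\simeq\oint\big(\la\tau_t\bar g,f\ra+\bar\zeta\big)\Theta_t(f+\zeta\tau_tg).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $t$. With $h=(\bar uf-v\bar f)^\circ$ we have $G:=G(f)=B^*(h)-B(h)$. On $N$-boson functions, therefore, $e^{sG}=(e^{sX})^{\otimes N}$ with $X=N^{-1/2}(|h\ra\la\varphi_0|-|\varphi_0\ra\la h|)$. For $0\le s\le1$ we have $\|e^{sX}-1\|\le CN^{-1/2}\|f\|$, so \eqref{eq:first} gives
\begin{equation}\label{eq:weyl}
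\|e^{sG}\Psi\|_\sharp\le C(1+\|f\|)^3\|\Psi\|_\sharp.
\end{equation}
Now
\[
(\partial_t+iH_B)e^G\widetilde\Omega=\int_0^1e^{(1-s)G}\big(\partial_tG+i[H_B,G]\big)e^{sG}\widetilde\Omega\,ds+e^G(\partial_t+iH_B)\widetilde\Omega.
\]
The first claim follows from \eqref{eq:c}, \eqref{eq:weyl} and Lemmas~\ref{lem:local} and~\ref{lem:cut}. Since $0\le1-\theta\le\cN/N$, Duhamel's formula gives
\[
\|e^{B^*(f)-B(f)}\Omega-e^{a^*(f^\circ)-a(f^\circ)}\Omega\|\le CN^{-1}(1+\|f\|)^4.
\]
Thus $\Theta_0(f)\simeq e(f)$, and the second claim follows by integrating the first.

Let $X=B^*(h')+B(h'')$, and let $\lambda$ be the scalar part of $[X,G]$ in \eqref{eq:ccr}. Write $[X,e^{sG}]=\int_0^se^{(s-s')G}[X,G]e^{s'G}ds'$. By \eqref{eq:Y} and \eqref{eq:weyl},
\begin{equation}\label{eq:shift}
\|([X,e^{sG}]-s\lambda e^{sG})\Psi\|\le C\rho^{-1}(\|h'\|+\|h''\|)(1+\|f\|)^4\|\Psi\|_\sharp.
\end{equation}
For $X=c(g)$ we have $\lambda=\la g,f\ra$, so Lemma~\ref{lem:cut} yields
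\begin{equation}\label{eq:ann}
c(g)\Theta(f)\simeq\la g,f\ra\Theta(f).
\end{equation}
For $X=G(g)$ we have $\lambda=2i\operatorname{Im}\la f,g\ra$. The derivative of $e^{G(f)}$ in the direction $g$ is $\int_0^1e^{sG}G(g)e^{(1-s)G}ds$. Hence \eqref{eq:shift} and \eqref{eq:ann} give
\begin{equation}\label{eq:der}
\partial_s\Theta(f+sg)|_{s=0}\simeq\big(\operatorname{Re}\la f,g\ra+G(g)-i\operatorname{Im}\la f,g\ra\big)\Theta(f)\simeq c^*(g)\Theta(f).
\end{equation}
Integrating by parts along the unit circle and using \eqref{eq:der}, we get
\[
\oint\bar\zeta\,\Theta(f+\zeta g)\simeq c^*(g)\oint\Theta(f+\zeta g)=c^*(g)(\Theta(f)+\Psi),\qquad\Psi:=\oint\Theta(f+\zeta g)-\Theta(f).
\]
The map $\zeta\mapsto e(f+\zeta g)$ is holomorphic. By the second claim, $\Psi\simeq0$ and $\oint\zeta\,\Theta(f+\zeta g)\simeq0$. Then \eqref{eq:ann} shows that $c(g)\Psi\simeq0$. By \eqref{eq:ccr} and \eqref{eq:Y},
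\[
\|c^*(g)\Psi\|^2\le\|c(g)\Psi\|^2+C\|g\|^2\|\Psi\|^2,
\]
so $c^*(g)\Psi\simeq0$ as well. We conclude that $c^*(g)\Theta(f)\simeq\oint\bar\zeta\,\Theta(f+\zeta g)$. Finally, $\rho^{-1/2}\nu(g)\Theta(f)\simeq0$ by \eqref{eq:weyl}. Together with \eqref{eq:c}, \eqref{eq:ann} and $\Psi\simeq0$, this proves \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:unif}]
We expand the tracer in Gaussian wave packets; see \cite{G}. For $z=(x_0,p_0)\in\R^{2d}$ let $\gamma_{z,t}$ be the evolution under $e^{it\Delta/2m}$ of $\pi^{-d/4}e^{ip_0x-|x-x_0|^2/2}$. Their resolution of the identity on $\R^d$ gives
\begin{equation}\label{eq:packet}
W(x-y)\gamma_{z,t}(x)=\int k^t_{z',z}(y)\gamma_{z',t}(x)\,dz',\qquad
k^t_{z',z}(y)=\int\overline{\gamma_{z',t}(x)}W(x-y)\gamma_{z,t}(x)\frac{dx}{(2\pi)^d}.
\end{equation}
The first identity remains true after periodization in $x$ and $y$, and $\|\gamma_{z,t}\|_{L^2(\Lambda)}\le C$. Up to a phase, $k^t_{z',z}$ is the translate of $k^t_{z'-z,0}$ by $x_0+tp_0/m$. The latter is a Schwartz function of $(z'-z,y)$, uniformly for $|t|\le T$. With $M=J+2d+1$ we therefore have
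\begin{equation}\label{eq:k}
\|k^t_{z',z}\|\le C\la z'-z\ra^{-M},\qquad\|k^t_{z',z}\|_J\le C\la z\ra^J\la z'-z\ra^{-M}.
\end{equation}
The same bounds hold for $\tau_tk^t_{z',z}$.

First take $\Phi=\gamma_{z_0,0}\otimes e(f_0)$ with $f_0\in\cS$. We consider $t\ge0$; negative times are treated in the same way. Given times $t_n$, points $z_n\in\R^{2d}$ and phases $\zeta_n$, $n\ge1$, define
\begin{align*}
\eps_n&=n^{-1/2}\la z_n-z_{n-1}\ra^M,& g_n&=\eps_nk^{t_n}_{z_n,z_{n-1}},\\
f_n&=f_{n-1}+\zeta_n\tau_{t_n}g_n,& b_n&=\eps_n^{-1}\big(\la\tau_{t_n}\bar g_n,f_{n-1}\ra+\bar\zeta_n\big).
\end{align*}
By \eqref{eq:k} we have $\|g_n\|\le Cn^{-1/2}$. With $\la z'\ra\le2\la z\ra\la z'-z\ra$ we obtain
\begin{equation}\label{eq:path}
\begin{gathered}
\|f_n\|^2\le C(n+1),\qquad|b_n|+\eps_n^{-1}\le C\sqrt n\,\la z_n-z_{n-1}\ra^{-M},\\
\|f_n\|_J+\|g_{n+1}\|_J\le C^{n+1}\la z_0\ra^J\prod_{j=1}^n\la z_j-z_{j-1}\ra^J.
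\end{gathered}
\end{equation}

The vector $\Phi_t=e^{itH^\Bog}e^{-itH^\BF}\Phi$ evolves with the generator $-\frac1{2m}\Delta_x+a^*(\tau_tW_x^\circ)+a(\tau_tW_x^\circ)$. Its Dyson series converges, since the $n$-th remainder is bounded by $C^n\|(\cN+n)^{n/2}e(f_0)\|/n!$. We insert into this series \eqref{eq:packet} and Cauchy's formula
\[
\big(a^*(\tau_tg^\circ)+a(\tau_t\bar g^\circ)\big)e(f)=\oint\big(\la\tau_t\bar g,f\ra+\bar\zeta\big)e(f+\zeta\tau_tg).
\]
The result is
\begin{equation}\label{eq:dyson}
\Phi_t=\sum_{n\ge0}(-i)^n\int b_1\cdots b_n\;\gamma_{z_n,t}\otimes e(f_n).
\end{equation}
Here we integrate over $0<t_1<\dots<t_n<t$ and $z_1,\dots,z_n$, and average over $\zeta_1,\dots,\zeta_n$. By \eqref{eq:path} and the choice of $M$,
\begin{equation}\label{eq:sum}
\sum_n\int|b_1\cdots b_n|\sqrt{n+1}\,\Big(1+\|f_n\|_J+\sup_{z_{n+1},t_{n+1}}\|g_{n+1}\|_J\Big)e^{C\|f_n\|^2}
\le\la z_0\ra^J\sum_n\frac{C^{n+1}}{\sqrt{n!}}<\infty.
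\end{equation}

Define $\Xi_t\in\cH_N$ by replacing $e(f_n)$ with $\Theta_t(f_n)$ in \eqref{eq:dyson}. Lemma~\ref{lem:coh} and \eqref{eq:sum} give
\begin{equation}\label{eq:Xi}
\|\Xi_t-e^{-itH_B}\Phi_t\|\le C\la z_0\ra^J\rho^{-1/2}.
\end{equation}
When we differentiate $\Xi_t$, the upper limit of the time integrals contributes a boundary term. Thus $(i\partial_t-H_N)\Xi_t$ is the series \eqref{eq:dyson} with $\gamma_{z_n,t}\otimes e(f_n)$ replaced by
\[
\gamma_{z_n,t}\otimes(i\partial_t-H_B)\Theta_t(f_n)
+\int\gamma_{z_{n+1},t}\otimes\Big(\oint b_{n+1}\Theta_t(f_{n+1})-\eps_{n+1}^{-1}\sigma(g_{n+1})\Theta_t(f_n)\Big)dz_{n+1},
\]
where $t_{n+1}=t$. This identity is understood in integrated form, in the interaction picture of $H_B-\frac1{2m}\Delta_x$. No domain question arises, because $\sigma(W_x)$ is bounded for fixed $N$.

The last bracket is $\eps_{n+1}^{-1}$ times the error in \eqref{eq:jump}. By Lemma~\ref{lem:coh} and \eqref{eq:sum}, the series has norm at most $C\la z_0\ra^J\rho^{-1/2}$. Duhamel's formula gives the same bound for $\|e^{-itH_N}\Xi_0-\Xi_t\|$. Together with \eqref{eq:Xi} at times $0$ and $t$, this proves the estimate for our choice of $\Phi$, with $K=C\la z_0\ra^J$.

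The constant $C$ is uniform for $f_0$ in bounded subsets of $\cS$. Every $\psi\in\cS$ is a superposition of the $\gamma_{z_0,0}$ with rapidly decreasing coefficients. Moreover, $a^*(h_1^\circ)\cdots a^*(h_k^\circ)\Omega$ is the average of $\bar\zeta_1\cdots\bar\zeta_k\,e(\sum_j\zeta_jh_j)$ over the phases $\zeta_j$. The bound in Theorem~\ref{thm:unif} follows. Its optimality is proved in Section~\ref{sec:unit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The functions $f_n,g_n\in\cS$ do not depend on $L$. For $f\in\cS$, both $1_\Lambda f$ and $1_\Lambda f^\circ$, formed with the periodization, converge to $f$ in $L^2(\R^d)$. By \eqref{eq:path} and dominated convergence, \eqref{eq:dyson} converges to the Dyson series of $\mathcal U(t)$, uniformly for $|t|\le T$. This proves the claim for the initial states of Theorem~\ref{thm:unif}. Their limits span a dense subspace of $\cH_\infty$, and all the evolutions are isometric, so the general case follows.
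\end{proof}

\subsection{Proof of Theorem \ref{thm:gs}}

We now assume the hypotheses of Theorem~\ref{thm:gs}. Let $\E$ denote expectation in the translation-invariant probability measure with density $\gs^2$. Define
\[
\mathsf k_N=L^{-d}\la\gs,\cT\gs\ra,\qquad\mu_N=\frac1{NL^d}\sum_p\E\Big|\sum_je^{ipy_j}\Big|^2\delta_p.
\]
Then
\begin{equation}\label{eq:mu}
\E|\sigma(g)|^2=\int|\hat g|^2d\mu_N,\qquad L^{-d}E_N=\mathsf k_N+\int\hat Vd\mu_N-L^{-d}\sum_p\hat V(p).
\end{equation}
If $|g|\le Cw$ pointwise, then
\begin{equation}\label{eq:bad}
|\sigma(g)|\le C\rho^{1/2}Z\le2C\sigma(w)\qquad\text{on }\{Z\ge2\}.
\end{equation}

\begin{lemma}\label{lem:gs1}
We have $\int\la p\ra^{-4d-4}d\mu_N\le C$ and
\begin{equation}\label{eq:upper}
\limsup\Big(\mathsf k_N+\int\hat Vd\mu_N\Big)\le\frac12\int(\omega-p^2)\frac{dp}{(2\pi)^d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi\in\cF_+$ be the quasi-free state that minimizes $H^\Bog$ in the modes $\eps<|p|<1/\eps$ and is the vacuum in the others. Its energy is $\frac12\sum_{\eps<|p|<1/\eps}(\omega-p^2-2\hat V)$. Its two-point functions in position space are bounded uniformly in $L$. By Wick's theorem, so is each moment of $n_r$. Both $1-\theta$ and $1-\Pi$ are bounded by $\rho^{-1}L^{-d}\sum_rn_r$. Hence $\|(1-\Pi)\Phi\|\le C_\eps\rho^{-1}$ and, for real $g$,
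\[
\|\sigma(g)\Pi\Phi-(a^*(g^\circ)+a(g^\circ))\Phi\|\le C_\eps\rho^{-1/2}|g|_*.
\]
Using $\Pi\Phi$ as a trial state in \eqref{eq:HB}, we get $E_N\le\la\Phi,H^\Bog\Phi\ra+C_\eps L^d\rho^{-1/2}$ for large $\rho$. Taking the limit and then $\eps\to0$ proves \eqref{eq:upper}.

In particular, $\mathsf k_N$, $\E\sigma(w)^2$ and the $\mu_N$-measure of a neighborhood of $0$ are bounded. It remains to bound $\E\sigma(g)^2$ for $\hat g=p^2\la p\ra^{-2d-4}$. We have $g=\operatorname{div}X$ with $|X|+|g|+|\nabla g|\le Cw$. Integration by parts gives
\[
\E\chi^2\sigma(g)^2=-\rho^{-1/2}\sum_j\int X(y_j)\cdot\nabla_j\big(\chi^2\sigma(g)\gs^2\big)\le C+C\big(\mathsf k_N\,\E\chi^2\sigma(g)^2\big)^{1/2}.
\]
Indeed, $Z\le3$ and $|\sigma(g)|\le C\rho^{1/2}$ on the support of $\chi$, so the derivatives of $\chi^2$ and $\sigma(g)$ give bounded terms. The derivative of $\gs^2$ is estimated as in \eqref{eq:cut}. Thus $\E\chi^2\sigma(g)^2\le C$. The set $\{Z\ge2\}$ is covered by \eqref{eq:bad}.
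\end{proof}

In particular, $\E|\sigma(g)|^2\le C\|g\|_J^2$, and so
\begin{equation}\label{eq:lln}
\E\Big|\rho^{-1}\sum_jg(y_j)-\int g\Big|^2\le C\rho^{-1}\|g\|_J^2.
\end{equation}
Let
\[
\cL=\gs^{-1}(H_B-E_N)\gs=-\sum_j(\Delta_j+2\nabla_j\log\gs\cdot\nabla_j).
\]
This operator satisfies $\E[F_1\cL F_2]=\E\sum_j\nabla_jF_1\cdot\nabla_jF_2$.

\begin{lemma}\label{lem:gs2}
For real $g\in\cS$, the variable $\sigma(g)$ converges in law to a centered Gaussian of variance $\|\kappa g\|_2^2$. Its variance converges as well, and $\E[1_{Z\ge2}\sigma(g)^2]\to0$. For $g\in\cG$,
\begin{equation}\label{eq:gen}
\E\big|\cL(\chi e^{i\sigma(g)})-\big(i\sigma(\omega g)+\|\nabla g\|_2^2\big)e^{i\sigma(g)}\big|^2\to0.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove the claims along a subsequence of any given subsequence. By Lemma~\ref{lem:gs1} and the separability of $\cS$, we may assume that $\mu_N\to\bar\mu$ on rapidly decreasing continuous functions. We may also assume that the finite-dimensional laws of the $\sigma(g)$ converge to those of a stationary linear random field $\sigma_\infty$. By the Bochner-Schwartz theorem, $\E\sigma_\infty(g)^2=\int|\hat g|^2d\mu$ for an even measure $\mu$. Fatou's lemma gives $\mu\le\bar\mu$.

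\emph{Completing the square.} Take an even $\vartheta\in C_c^\infty(\R^d\setminus\{0\})$ with $0\le\vartheta\le1$. Choose a real even $\eta\in\cS$ with $\hat\eta=1$ on the support of $\vartheta$. Define $q\in\cS$ by
\[
\hat q=\frac\vartheta2\Big(\frac\omega{p^2}-1\Big),\qquad\text{so that}\qquad p^2(\hat q^2+\hat q)\le\vartheta\hat V.
\]
With $T_M(s)=M\tanh(s/M)$, set
\[
\Upsilon(y)=\int q(y-y')T_M(\sigma(\eta_{y'}))dy',\qquad
\mathbf v_j=\nabla_j\log\gs+\rho^{-1/2}(\nabla\Upsilon)(y_j),
\]
and let $I=L^{-d}\sum_j\E|\mathbf v_j|^2$. We expand the square and integrate the cross term by parts. By translation invariance,
\begin{align*}
I=\mathsf k_N&+\E\Big[N^{-1}\sum_j|(\nabla\Upsilon)(y_j)|^2\Big]-\E\big[\sigma(\Delta q)T_M(\sigma(\eta))\big]\\
&-\E\Big[\rho^{-1}\sum_j(\nabla q\cdot\nabla\eta)(y_j)\,T_M'(\sigma(\eta))\Big].
\end{align*}
In the first expectation, insert the definition of $\Upsilon$ and apply \eqref{eq:lln} to the functions $\nabla q_y\cdot\nabla q_{y'}$. As $|T_M|\le M$, this expectation equals $\E|\nabla\Upsilon(0)|^2+O(M^2\rho^{-1/2})$. We also apply \eqref{eq:lln} in the last term. For fixed $M$ all remaining variables are uniformly integrable, so we can pass to the limit field and then let $M\to\infty$. This gives
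\[
I_\vartheta:=\lim_{M\to\infty}\limsup_NI=\limsup_N\mathsf k_N+\int p^2(\hat q^2+\hat q)d\mu-\int p^2\hat q\,\frac{dp}{(2\pi)^d}.
\]
By \eqref{eq:upper},
\begin{equation}\label{eq:square}
I_\vartheta+\Big(\int\hat Vd\bar\mu-\int\vartheta\hat Vd\mu\Big)\le\frac12\int(1-\vartheta)(\omega-p^2)\frac{dp}{(2\pi)^d}.
\end{equation}
Both terms on the left are nonnegative. Let $\vartheta$ increase to $1$ on $\R^d\setminus\{0\}$. It follows that $I_\vartheta\to0$, that $\bar\mu(\{0\})=0$, and that $\mu=\bar\mu$ on $\{\hat V>0\}$.

Suppose that $h\in\cS$ is real and that $\hat h$ vanishes wherever $\hat V$ does. Then $\E\sigma(h)^2\to\E\sigma_\infty(h)^2$, so $\sigma(h)^2$ is uniformly integrable. The same holds for $\sigma(w)^2$, by \eqref{eq:mu} and uniform approximation of $\hat w$ by mollification. Since $\{Z\ge2\}=\{\sigma(w)\ge\sqrt\rho\}$, the bound \eqref{eq:bad} gives $\E[1_{Z\ge2}\sigma(g)^2]\to0$ for all real $g\in\cS$.

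\emph{The generator.} Let $g\in\cG$, take $\vartheta=1$ on the support of $\hat g$, and put $h=(\omega-p^2)g$. We have
\[
\cL\sigma(g)=\sigma(-\Delta g)+2\rho^{-1}\sum_j(\nabla g\cdot\nabla\Upsilon)(y_j)-2\rho^{-1/2}\sum_j\nabla g(y_j)\cdot\mathbf v_j.
\]
After multiplication by $\chi$, the last term has mean square at most $C\E\sum_jw(y_j)|\mathbf v_j|^2=CI$. By \eqref{eq:lln}, the middle term is $\int h(y)T_M(\sigma(\eta_y))dy+o(1)$ in mean square. As $\sigma(h)^2$ is uniformly integrable, the mean square distance of this integral from $\sigma(h)$ converges to the corresponding quantity for $\sigma_\infty$. That quantity vanishes as $M\to\infty$, because $h*\eta=h$. Since $I_\vartheta$ can be made arbitrarily small,
\begin{equation}\label{eq:single}
\E\,\chi^2|\cL\sigma(g)-\sigma(\omega g)|^2\to0.
\end{equation}
The chain rule gives $\cL e^{i\sigma(g)}=e^{i\sigma(g)}\big(i\cL\sigma(g)+\rho^{-1}\sum_j|\nabla g(y_j)|^2\big)$. Moreover, $\E|\cL\chi|^2\le C/\rho$ by \eqref{eq:cut}, and $|\sum_j\nabla_j\chi\cdot\nabla_j\sigma(g)|\le C\rho^{-1/2}$. Hence \eqref{eq:gen} follows from \eqref{eq:lln} and \eqref{eq:single}.

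\emph{The limit law.} We use Stein's characterization of the Gaussian \cite{S}. Let $g\in\cG$, and let $F(s)=s$ or $F(s)=e^{i\lambda s}$. Evaluate $\E[\chi F(\sigma(g))\cL\sigma(\omega^{-1}g)]$ once by \eqref{eq:single} and once by integration by parts. With \eqref{eq:lln} this gives
\[
\E[\sigma(g)F(\sigma(g))]-\|\kappa g\|_2^2\,\E F'(\sigma(g))\to0.
\]
The first choice of $F$ proves convergence of the variance. The second gives the differential equation that determines the Gaussian characteristic function. Since $\bar\mu(\{0\})=0$, we conclude that $d\bar\mu=(2\pi)^{-d}\kappa^2dp$. Both statements now extend to all real $g\in\cS$, by \eqref{eq:mu} and the density of $\cG$ in real $L^2(\R^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
We argue as in the Trotter-Kurtz theorem \cite{K}. Let $\mathcal D$ be the span of the vectors $\psi\otimes e^{i\xi(g)}\Omega$ with $\psi\in C_c^\infty$ and $g\in\cG$. Differentiation in $g$ shows that its closure in the graph norm of $-\Delta_x+d\Gamma(\omega)$ contains all vectors $\psi\otimes a^*(g_1)\cdots a^*(g_n)\Omega$ with $g_j\in\cG$. Hence $\mathcal D$ is a core for this operator, and so for $H_\infty$.

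Distinct coherent states are linearly independent. We can thus define a linear map on $\mathcal D$ by
\[
\mathcal J_N(\psi\otimes e^{i\xi(g)}\Omega)=1_\Lambda\psi\otimes\chi e^{i\sigma(g)}\gs.
\]
By Lemma~\ref{lem:gs2}, $\mathcal J_N$ preserves inner products in the limit. The relation $\Psi_N\rightsquigarrow\Phi$ is therefore equivalent to
\begin{equation}\label{eq:equiv}
\|\Psi_N-\mathcal J_N\Phi'\|\to\|\Phi-\Phi'\|\qquad\text{for all }\Phi'\in\mathcal D.
\end{equation}
It follows that this relation is linear and holds for the examples in the theorem. For $\Psi_N=\mathcal J_N\Phi'$, the reduced density matrices of the tracer act on a fixed finite-dimensional space and have convergent entries. By \eqref{eq:equiv}, they converge in trace norm whenever $\Psi_N\rightsquigarrow\Phi$.

Since $\kappa^2\omega=p^2$, we have
\[
d\Gamma(\omega)e^{i\xi(g)}\Omega=\big(i\xi(\omega g)+\|\nabla g\|_2^2\big)e^{i\xi(g)}\Omega.
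\]
Compare this with \eqref{eq:gen}, and apply the first part of Lemma~\ref{lem:gs2} to $\omega g$ and $W_x$. With dominated convergence in $x$ we obtain
\begin{equation}\label{eq:core}
(H_N-E_N)\mathcal J_N\Phi'\rightsquigarrow H_\infty\Phi'\qquad\text{for all }\Phi'\in\mathcal D.
\end{equation}

Let $\Phi'\in\mathcal D$ and $\eps>0$. Interpolate $e^{-itH_\infty}\Phi'$ on a fine grid in $[-T,T]$, and approximate the nodes in graph norm. This gives a piecewise linear path $\Phi'_t$ in $\mathcal D$ with $\Phi_0'=\Phi'$ and $\int\|(i\partial_t-H_\infty)\Phi_t'\|dt<\eps$. The path lies in a finite-dimensional subspace. By \eqref{eq:core} and Duhamel's formula,
\[
\sup_{|t|\le T}\|e^{-itH_\infty}\Phi'-\Phi_t'\|\le\eps,\qquad
\limsup_N\sup_{|t|\le T}\|e^{-it(H_N-E_N)}\mathcal J_N\Phi'-\mathcal J_N\Phi_t'\|\le\eps.
\]
Choosing $\|\Phi-\Phi'\|<\eps$ and using \eqref{eq:equiv} completes the proof.
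\end{proof}

\subsection{Proof of Theorem \ref{thm:unit} and optimality of the rates}\label{sec:unit}

We now assume the hypotheses of Theorem~\ref{thm:unit} and write $\Phi_t=e^{-itH^\BF}\Phi$. Let $\mathcal C=2\sum_{p,k}\hat V(p)a_{p+k}^*a_{-p}^*a_k$, with all three momenta nonzero. On $\Pi\cH_+$,
\begin{align*}
H_N=H_0&+\sum_p\hat V(p)\big(2a_p^*a_p\theta^2+B_p^*B_{-p}^*+B_pB_{-p}\big)+\phi(W_x)\\
&+N^{-1/2}\big(\nu(W_x)+\mathcal C\theta+\theta\mathcal C^*\big)+N^{-1}\Gamma(Q)\sum_{j\ne k}V(y_j-y_k).
\end{align*}
The map $f\mapsto V(y-y')f(y')$ is bounded from $L^2(\Lambda)$ to $L^2(\Lambda^2)$, so $\|\mathcal C^\#\Phi\|\le C\|(\cN+1)^{3/2}\Phi\|$. We have $W_x^2\le C(1-\Delta)^2$, and hence $|W_x|\le C(1-\Delta)$. Applying these to the diagonal and off-diagonal terms of $(\sum_jW_x(y_j))^2$ gives $\|\sum_jW_x(y_j)\Phi\|\le C\|H_0\Phi\|$. The same argument, with $y_k$ in place of $x$, gives $\|\sum_{j\ne k}V(y_j-y_k)\Phi\|\le C\|\cN H_0\Phi\|$. Using $0\le1-\theta\le\cN/N$, we obtain
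\begin{equation}\label{eq:rem}
\begin{gathered}
H_N\Pi-\Pi H^\BF=N^{-1/2}\Pi H'+N^{-1}H''_N,\qquad H'=\nu(W_x)+\mathcal C+\mathcal C^*,\\
\|H'\Phi\|\le C\|\Phi\|_{(1/2)},\qquad\|H_N''\Phi\|\le C\|1(\cN\le N+2)\Phi\|_{(1)}.
\end{gathered}
\end{equation}

\emph{Proof of (a).} Let $F=\min(\cN+1,M)^s$. The terms of $H^\BF-H_0$ are $\cN$-bounded and change $\cN$ by at most two. The commutator $[H^\BF,F]$ is therefore bounded, and
\begin{equation}\label{eq:F}
\|[H^\BF,F]\Phi\|\le C_s\|F\Phi\|\qquad\text{uniformly in }M.
\end{equation}
Gr\"onwall's lemma and $M\to\infty$ give $\|(\cN+1)^s\Phi_t\|\le e^{C_s|t|}\|(\cN+1)^s\Phi\|$. We also have $D(H_0)=D(H^\BF)\cap D(\cN)$ and
\begin{equation}\label{eq:norms}
\|\Phi\|_{(s)}\asymp\|(\cN+1)^sH^\BF\Phi\|+\|(\cN+1)^{s+1}\Phi\|.
\end{equation}
Hence $\|\Phi_t\|_{(s)}\le C_se^{C_s|t|}\|\Phi\|_{(s)}$. Duhamel's formula reads
\begin{equation}\label{eq:duh}
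\delta_N(t)\Phi=(\Pi-1)\Phi_t-i\int_0^te^{-i(t-s)H_N}(H_N\Pi-\Pi H^\BF)\Phi_s\,ds.
\end{equation}
With \eqref{eq:rem} it yields
\begin{equation}\label{eq:half}
\|\delta_N(t)\Phi\|\le C(1+|t|)N^{-1/2}\sup_{|s|\le|t|}\|\Phi_s\|_{(1/2)}.
\end{equation}
This proves the second bound. For the first, apply the second to $1(\cN\le N^{1/3})\Phi$, and use $\|\delta_N(t)\|\le2$ on the rest of $\Phi$.

\emph{Proof of (b).} For some $\eps>0$ we have $(1-\eps)p^2+4\hat V(p)\ge0$ for all $p$. Diagonalizing each pair of modes $\pm p$ gives $H^\Bog\ge\eps\cT-C\sum_p\hat V(p)^2/p^2$. For a large constant $\lambda$, the operator $\mathcal A=H^\BF+\lambda$ thus satisfies $\cN+1\le C\mathcal A$. By \eqref{eq:F},
\[
\|(\cN+1)^{1/2}F\Phi\|^2\le C\la F\Phi,\mathcal AF\Phi\ra\le C\|(\cN+1)^{1/2}F\Phi\|\,\|(\cN+1)^{-1/2}F\mathcal A\Phi\|+C\|F\Phi\|^2.
\]
Taking $s=1/2$ and $M\to\infty$ gives $\|(\cN+1)\Phi\|\le C\|\mathcal A\Phi\|$. Taking $s=1$ then gives $\|(\cN+1)^{3/2}\Phi\|\le C\|\mathcal A^{3/2}\Phi\|$. By \eqref{eq:norms}, $\|\Phi_t\|_{(1/2)}\le C\|\mathcal A^{3/2}\Phi\|$ for all $t$, and \eqref{eq:half} proves the second bound. For the first, split $\Phi$ with the projection $1(\mathcal A^3\le N/(1+t^2))$.

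\emph{Optimality of the exponent $1/2$.} By (a), $e^{-itH_N}\Pi\to e^{-itH^\BF}$ strongly. If $\|\Phi\|_{(1/2)}<\infty$, then \eqref{eq:rem}, \eqref{eq:duh} and dominated convergence give
\begin{equation}\label{eq:lead}
\sqrt N\,\delta_N(t)\Phi\to-i\int_0^te^{-i(t-s)H^\BF}H'\Phi_s\,ds.
\end{equation}
After division by $t$, the right side converges weakly to $-iH'\Phi$ as $t\to0$. If $V\ne0$, there is a smooth $\Phi$ with one excitation such that $\mathcal C\Phi\ne0$, and hence $H'\Phi\ne0$. The limit \eqref{eq:lead} is then nonzero for small $t\ne0$.

For Theorem~\ref{thm:unif} with $L=1$, we apply \eqref{eq:lead} a second time, with $W=0$, to $(e^{itH_B}-e^{itH^\Bog})\Phi_t$. The difference in that theorem, multiplied by $\sqrt N$, then has a limit. Its weak derivative at $t=0$ is $-i\nu(W_x)\Phi$, as the cubic terms cancel. If $W$ is not constant, this is nonzero for a suitable $\Phi=1\otimes a_p^*\Omega$. This completes the proof of Theorem~\ref{thm:unif}.

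\emph{Optimality of the exponent $1/3$.} Choose $p$ with $\hat V(p)\ne0$. Let $f_t$ be the trigonometric polynomial that solves
\[
i\partial_tf_t=-\Delta f_t+4V*\operatorname{Re}f_t,\qquad f_0=(1+i)\cos(py)+i\cos(2py).
\]
Set $\mathcal W_t=\exp\big(N^{1/6}(a^*(f_t)-a(f_t))\big)$ and $\Phi=1\otimes\mathcal W_0\Omega$. For $|t|\le1$ we have $\|\Phi_t\|_{(0)}\le CN^{1/3}$ and $\|\Phi_t\|_{(1)}\le CN^{2/3}$.

The vector $\mathcal W_t^*\Phi_t$ evolves with $H^\BF$ plus a real function of $(t,x)$. This function commutes with $\cN$. By \eqref{eq:F}, every moment of $\cN$ in this vector is bounded uniformly in $N$. Consequently,
\[
(\mathcal C+\mathcal C^*)\Phi_t=N^{1/2}\mathsf h(t)\Phi_t+O(N^{1/3}),\qquad
\mathsf h(t)=4\iint V(y-y')\operatorname{Re}f_t(y)\,|f_t(y')|^2\,dy\,dy'.
\]
By \eqref{eq:rem} and $\|\nu(W_x)\Phi_t\|\le C\|\Phi_t\|_{(0)}$, we get $(H_N\Pi-\Pi H^\BF)\Phi_t=\mathsf h(t)\Pi\Phi_t+O(N^{-1/6})$. Therefore
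\[
e^{-itH_N}\Pi\Phi=e^{-i\int_0^t\mathsf h(s)ds}\,\Phi_t+O(N^{-1/6}).
\]
Since $\mathsf h(0)=2\hat V(p)\ne0$, the norm $\|\delta_N(t)\Phi\|$ has a positive limit for small $t\ne0$. The norm of $\delta_N(t):D(H_0)\to\cH_+$ is thus at least a positive multiple of $N^{-1/3}$ for large $N$. By the uniform boundedness principle, no faster rate holds for all $\Phi\in D(H_0)$. This proves (c).\qed

\appendix
\section{Local bounds on Fock space}

This appendix contains the proof of Lemma~\ref{lem:local}. We call the following operators on $\cF$ \emph{elementary}:
\[
a^\#(1_rf),\qquad d\Gamma(1_rS1_{r'})\ \text{ with $S$ bounded},\qquad\theta.
\]
We assign to them the \emph{majorants} $|f|_r\ell_r$, $\|1_rS1_{r'}\|\ell_r\ell_{r'}$ and $1$, respectively. Consider a sum or integral $X=\sum_iX_i$, where each $X_i$ is a multiple of a product of at most ten elementary operators. Its majorant $F=\sum_iF_i$ is obtained by replacing each factor by its majorant and each coefficient by its modulus. Then $F$ is also a majorant of $X^*$.

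\begin{lemma}\label{lem:maj}
We have $\|X\Psi\|\le C\|F\Psi\|$ and $|\la\Psi,X\Psi\ra|\le C\la\Psi,F\Psi\ra$, with a universal constant $C$.
\end{lemma}

\begin{proof}
Decompose $\Psi=\sum_{\mathbf n}\Psi_{\mathbf n}$ into joint eigenvectors of the $n_r$. Each $X_i$ shifts $\mathbf n$ by a fixed vector $\mathbf e_i$ of bounded $\ell^1$-norm, and $\|X_i\Psi_{\mathbf n}\|\le CF_i(\mathbf n)\|\Psi_{\mathbf n}\|$. Thus
\[
|\la\Psi',X\Psi\ra|\le C\sum_{i,\mathbf n}F_i(\mathbf n)\|\Psi'_{\mathbf n+\mathbf e_i}\|\|\Psi_{\mathbf n}\|.
\]
Such a shift changes every $\ell_r$, and hence $F_i$ and $F$, by a bounded factor. For $\Psi'=\Psi$, the Cauchy-Schwarz inequality gives the second claim. Applied with the weights $F(\mathbf n)^{\mp1/2}$, it gives the bound $C\|\Psi'\|\|F\Psi\|$, which is the first claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For $k\le4$, let $D_k$ denote any nonnegative function of the $n_r$ that is bounded on $\{\cN\le N\}$ by $C(\sum_r\pi_r\ell_r^4)^{k/4}$, for some probability vector $\pi$. The vector $\pi$ may depend on summation and integration variables. A product $D_kD_l$ is of type $D_{k+l}$. Averages preserve the type, and so do quadratic means if $k\le2$. Moreover,
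\[
\|D_2\Psi\|^2+\la\Psi,D_4\Psi\ra\le C\|\Psi\|_\loc^2,\qquad\|\ell_rD_2\Psi\|\le C\max_{r'}\|\ell_r\ell_{r'}^2\Psi\|.
\]
The function $\bar\ell=(L^{-d}\sum_r\ell_r^2)^{1/2}$ is of type $D_1$, and $\bar\ell\le\sqrt{2\rho}$ on $\{\cN\le N\}$.

Since $|f^\circ|_r\le|f|_r+L^{-d}|f|_*$, the operator $B^\#(f)$ has the majorant
\[
\sum_r|f^\circ|_r\ell_r\le\sum_r|f|_r(\ell_r+\bar\ell)=|f|_*D_1.
\]
For $S=Qf^\circ Q=f^\circ-Pf^\circ-f^\circ P$ we have $\sum_{r,r'}\|1_rS1_{r'}\|\le6|f|_*$. Hence $\nu(f)$ has a majorant $|f|_*D_2$. The first three bounds follow from Lemma~\ref{lem:maj}. Since $\int(|\alpha_y^\circ|_r+|\beta_y^\circ|_r)dy\le C$, the operator $R_2(f)$ also has a majorant $|f|_*D_2$.

We turn to $R_3(f)$. The integral of $B(f^\circ\alpha_y^\circ)\nu(\beta_y)$ has a majorant
\begin{equation}\label{eq:R3}
\sum_r|f^\circ|_r(\ell_r+\bar\ell)D_2.
\end{equation}
Let $\lambda_y=\sum_r|\alpha_y^\circ|_r\ell_r$. By Jensen's inequality, $L^{-d}\int\lambda_y^2\,dy\le C\bar\ell^2$. The majorant of $Y(f,\alpha_y)\sigma(\beta_y)$ is at most
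\[
\sum_r|f^\circ|_r\big(|\alpha_y^\circ|_r\bar\ell^2+L^{-d}\lambda_y\ell_r\big)(D_1+\rho^{-1/2}D_2).
\]
We integrate over $y$, using the Cauchy-Schwarz inequality for the term with $\lambda_y$. The result is at most $\sum_r|f^\circ|_r(\ell_r+\bar\ell)\,\bar\ell\,(D_1+\rho^{-1/2}D_2)$. This is again of the form \eqref{eq:R3}, because $\bar\ell\le\sqrt{2\rho}$. The reversed products are bounded in the same way.

In \eqref{eq:R3} we may replace $f^\circ$ by $f$, since $L^{-d}\sum_r\ell_rD_2\le\bar\ell D_2$ by the Cauchy-Schwarz inequality. Thus $B^\#(g)R_3^\#(f)$ has a majorant $|f|_*|g|_*D_4$, which gives the fourth bound. Finally,
\[
\|R_3^\#(f)\Psi\|\le C\sum_r|f|_r\Big(\max_{r'}\|\ell_r\ell_{r'}^2\Psi\|+\sqrt\rho\,\|\Psi\|_\loc\Big)
\le C\sqrt\rho\,\|\Psi\|_\sharp\sum_r\la r\ra^d|f|_r.
\]
The last sum is at most $C\|f\|_J$. Together with the bound on $R_2$, this proves the fifth bound.
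\end{proof}

\end{document}
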